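\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\title[A product inequality for harmonic measure]{A product inequality for harmonic measure and its least positive value on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every one-ended graph of bounded degree whose cycle space is generated by cycles of bounded length, harmonic measure from infinity exists and satisfies
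$\HH_A(y)\ge c^{|A|}\prod_{z\in A\setminus\{y\}}\HH_{\{y,z\}}(y)$
whenever $\HH_A(y)>0$. Nothing is assumed about volume growth, heat kernels or recurrence. For tilings of the plane, we show that vertex-removal stability holds if and only if the positive two-point harmonic measures are bounded away from zero. We also determine all transient graphs of bounded degree, and all vertex-transitive graphs, on which the least positive harmonic measure has an exponential lower bound. Finally, we prove a conjecture of Cai, Kozma, Procaccia and Zhang on separated subsets of $\ZZ^d$ and find the threshold that they asked for.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks how small a non-zero harmonic measure can be on a general graph. Throughout, $G=(V,E)$ is infinite, connected and simple, with degrees at most $b$. We write $\PP_x$ for the law of the simple random walk $\{S_j\}_{j\ge0}$ started at $x$, and $\tau_A$ and $\tau_A^+$ for its hitting time and first positive hitting time of $A$.

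We begin with the definition. Let $A\subset V$ be finite and non-empty, and let $Z\subset V\setminus A$ be cofinite. For $x\in V$ and $y\in A$, put
\begin{equation}\label{eq:def}
h_A(x):=\PP_x(\tau_Z<\tau_A),\qquad I_A(y):=\sum_{x\sim y}h_A(x),\qquad \capa(A):=\sum_{y\in A}I_A(y).
\end{equation}
Then $\HH^Z_A(y):=I_A(y)/\capa(A)$ is the fraction of the current from $Z$ to $A$ that arrives at $y$. The (wired) harmonic measure $\HH_A(y)$ is its limit as $V\setminus Z$ increases to $V$. On $\ZZ^d$ with $d\ge2$, this is the usual hitting distribution from infinity. The limit exists on every transient graph. On a recurrent graph it may depend on the exhaustion. In that case we use balls around a fixed vertex, along any subsequence for which all the limits exist.

Upper bounds on harmonic measure control the growth of diffusion limited aggregation \cite{Kes}. Lower bounds for arbitrary, possibly scattered, sets arose in the work of Calvert, Ganguly and Hammond \cite{CGH} on harmonic activation and transport. Following Cai, Kozma, Procaccia and Zhang \cite{CKPZ}, define the least positive value and the vertex-removal stability constant by
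\begin{equation}
\MM_n(G):=\inf_{|A|=n}\HH_A(y),\qquad
\psi(G):=\sup_{|A|\ge2}\ \min_{z\in A\setminus\{y\}}\frac{\HH_{A\setminus\{z\}}(y)}{\HH_A(y)}.
\end{equation}
Both extrema are over pairs $(A,y)$ with $y\in A$ and $\HH_A(y)>0$.

It was shown in \cite{CGH} that $\MM_n(\ZZ^2)\ge e^{-Cn\log n}$. The paper \cite{CKPZ} proved that $\MM_n(\ZZ^d)$ decays exponentially for every $d\ge2$, and that $\psi(\ZZ^d)$ is finite for $d=2$ and infinite for $d\ge3$. Cai, Procaccia and Zhang \cite{CPZ} then found the exact rate on the square, triangular and hexagonal lattices. These proofs use Euclidean estimates for the walk. Accordingly, the extension to planar graphs proposed in \cite{CKPZ} assumes a uniform invariance principle. The same paper gives a graph with $\MM_3=0$, so some assumption is needed. This leaves two questions.

\begin{itemize}
\item[\textbf{Q1}:] \textit{Which planar graphs have vertex-removal stability?}
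\item[\textbf{Q2}:] \textit{On which graphs does $\MM_n$ have an exponential lower bound?}
\end{itemize}

We show that, for large classes of graphs, both questions are decided by sets of two points.

\subsection{The product inequality}

\begin{definition}
Fix an integer $\ell\ge3$, and call a cycle \emph{short} if its length is at most $\ell$. The graph $G$ is \emph{admissible} if it has one end and each of its cycles is a finite sum modulo $2$ of short cycles.
\end{definition}

Examples are $\ZZ^d$ for $d\ge2$ and the Cayley graphs of one-ended finitely presented groups. Admissibility for some $\ell$ is preserved by quasi-isometries between graphs of bounded degree. Our main result is as follows.

\begin{theorem}\label{thm:product}
Let $G$ be admissible. Then $\HH_A$ exists and does not depend on the exhaustion. If $G$ is recurrent, then $\HH_A(y)=\lim_{x\to\infty}\PP_x(S_{\tau_A}=y)$. Moreover, there is $c=c(b,\ell)>0$ such that whenever $\HH_A(y)>0$,
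\begin{equation}\label{eq:product}
\HH_A(y)\ \ge\ c^{|A|}\prod_{z\in A\setminus\{y\}}\HH_{\{y,z\}}(y).
\end{equation}
In particular, $\MM_n(G)\ge c^n\MM_2(G)^{n-1}$.
\end{theorem}

On a recurrent graph, \eqref{eq:product} is a correlation inequality for the walk from infinity to $y$. Unless the obstacles block this walk completely, the events of avoiding them are positively correlated, up to a constant factor for each obstacle.

\begin{remark}
The product cannot be improved. Attach a leaf to each vertex of the half-line $\{0,1,2,\dots\}$. Let $y=L_0=0$, and let $z_i$ be the leaf at $L_i\ge\max\{1,2L_{i-1}\}$. Then $\HH_{\{y,z_i\}}(y)=(L_i+1)^{-1}$, while $A=\{y,z_1,\dots,z_k\}$ satisfies $\HH_A(y)\le\prod_i(L_i-L_{i-1}+1)^{-1}\le2^k\prod_i\HH_{\{y,z_i\}}(y)$.

Neither hypothesis can be dropped. On the two-ended graph $\ZZ$ with leaves from \cite{CKPZ}, take $y=0$ and the leaves at $\pm L$. For a one-ended example, join cycles of length $4L$, $L\ge1$, into a chain at antipodal vertices, and attach leaves. Take the first vertex $y$ of a cycle and the leaves at the midpoints of its two arcs. In both examples the three-point measure of $y$ is $(L+1)^{-1}$, and its two-point measures are at least $1/3$.
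\end{remark}

\subsection{Vertex-removal stability}

A \emph{tiling} is a graph embedded in $\mathbb R^2$ so that compact sets meet finitely many edges and each face is the interior of a short cycle. Tilings are admissible. They may be recurrent or transient, and their walks need not have any scaling limit.

\begin{theorem}\label{thm:planar}
There is $C=C(b,\ell)$ such that every tiling satisfies
\begin{equation}
\frac1{\MM_2(G)}\le\psi(G)\le\frac{C}{\MM_2(G)}.
\end{equation}
Thus a tiling has vertex-removal stability if and only if $\MM_2(G)>0$.
\end{theorem}

Together with Theorem \ref{thm:transitive} below, this gives stability for all regular tilings of the hyperbolic plane, which are transient. In the other direction, Proposition \ref{prop:layers} gives a periodic graph quasi-isometric to $\ZZ^2$ with $\psi=\infty$. Stability is therefore determined neither by recurrence nor by dimension.

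\subsection{The least positive value}

Theorem \ref{thm:product} answers \textbf{Q2} for admissible graphs. For transient graphs no topological hypothesis is needed. Let
\[
\kappa(G):=\inf_{x\in V}\deg(x)\,\PP_x(\tau_x^+=\infty).
\]

\begin{theorem}\label{thm:transient}
Let $G$ be transient. If $\kappa(G)=0$, then $\MM_n(G)=0$ for all $n\ge2$. If $\kappa=\kappa(G)>0$, then
\begin{equation}\label{eq:transient}
\HH_A(y)\ge\frac1{b|A|}\Big(1+\frac{16b^3}{\kappa}\Big)^{-b|A|}
\end{equation}
whenever $y\in A$ has a neighbor in an infinite component of $G-A$. In particular, $\MM_n(G)\ge e^{-Cn}$.
\end{theorem}

Theorems \ref{thm:product} and \ref{thm:transient} lead to a complete answer for vertex-transitive graphs, and hence for all finitely generated infinite groups.

\begin{theorem}\label{thm:transitive}
Let $G$ be vertex-transitive.
\begin{enumerate}
\item If $G$ is not two-ended, there are $C,c>0$ such that $e^{-Cn}\le\MM_n(G)\le e^{-cn}$ for all large $n$.
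\item If $G$ is two-ended, then either $G=\ZZ$ and $\MM_n(G)=1/2$ for all $n\ge2$, or $\MM_n(G)=0$ for all $n\ge3$.
\end{enumerate}
\end{theorem}

Our last result returns to the lattice. Let $\MM_n^m(\ZZ^d)$ be the infimum of $\HH_A(y)$ over $y\in A$ and over $n$-point sets $A$ whose pairwise graph distances are at least $m$. Conjecture 3 of \cite{CKPZ} predicts that this is $e^{-\Theta(n^{1/d})}$ for fixed $m$, and of order $1/n$ once $m$ exceeds some function of $n$. The optimal order of that function is asked for there.

\begin{theorem}\label{thm:separated}
For $d\ge3$ there are $C(d),c(d)>0$ such that for all $n\ge2$ and $m\ge3$,
\begin{equation}
\frac cn\exp\big(-Cn^{1/d}m^{1-d/2}\big)\le\MM_n^m(\ZZ^d)\le\frac Cn\exp\big(-cn^{1/d}m^{1-d/2}\big).
\end{equation}
\end{theorem}

Since also $\MM_n^m\le1/n$, both parts of the conjecture follow. The threshold is of order $n^{2/(d(d-2))}$.

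We do not obtain exact exponential rates, and we do not classify the recurrent graphs that are neither admissible nor transitive.

\subsection{Methods and related work}

The scheme of removing one cluster, or one non-cut vertex, at a time comes from \cite{CKPZ}. The difficulty on a general graph is to remove a cluster that is far from all the others, since balls carry no Harnack inequality. We use level sets of a voltage instead. We show that the resistance available for this argument is measured exactly by a two-point current.

Our Harnack inequality adapts a classical planar argument, which combines the logarithmic energy estimate (see \cite{Mos}) with the Courant--Lebesgue length--area lemma. Planarity is replaced by the connectivity of minimal cutsets, due to Babson and Benjamini \cite{BB} and simplified by Tim\'ar \cite{Tim}. For planar triangulations, Harnack inequalities were obtained by circle packing in \cite{ABGN}.

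Berestycki and van Engelenburg \cite{BE} proved that existence of harmonic measure on a recurrent graph is equivalent to a Harnack inequality, which can be taken along level sets of the potential kernel. Existence on recurrent tilings follows from \cite[Sections 12 and 14]{BLPS}; see \cite{BR,EH,NP} for other criteria. The proof of Theorem \ref{thm:transient} applies uniform transience at a vertex where a harmonic function takes an intermediate value. This idea was used by Easo, Severo and Tassion \cite{EST} to count cutsets.

The paper is organized as follows. Section \ref{sec:prelim} collects notation and three elementary lemmas. Section \ref{sec:harnack} proves the Harnack inequality and the existence of harmonic measure, and Section \ref{sec:price} proves \eqref{eq:product}. Section \ref{sec:planar} treats vertex-removal stability. Theorems \ref{thm:transient} and \ref{thm:transitive} are proved in Section \ref{sec:transient}, and Theorem \ref{thm:separated} in Section \ref{sec:separated}.

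\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We use the basic theory of electrical networks, for which see \cite[Chapter 2]{LP}.

\begin{itemize}
\item \textbf{Laplacian and energy:} Put $\Delta f(x):=\sum_{x'\sim x}(f(x')-f(x))$ and
\[
\EE(f,g):=\sum_{\{x,x'\}\in E}(f(x)-f(x'))(g(x)-g(x')),\qquad \EE(f):=\EE(f,f).
\]
If $f$ or $g$ has finite support, then $\EE(f,g)=-\sum f\Delta g=-\sum g\Delta f$.

\item \textbf{Increments and truncations:} For $e=\{x,x'\}$, put $df(e):=|f(x)-f(x')|$. For $s<t$, put $[f]_s^t:=\min\{\max\{f,s\},t\}$.

\item \textbf{Resistance:} For cofinite $B$ and $x\notin B$, let $R(x,B)\ge1/b$ be the effective resistance from $x$ to $B$. It is $1$-Lipschitz in $x$. The Green's function $\Gamma_B$ of $-\Delta$ with zero values on $B$ satisfies $0\le\Gamma_B(\cdot,x)\le\Gamma_B(x,x)=R(x,B)$.

\item \textbf{Capacity:} The quantities in \eqref{eq:def} depend on $Z$, which we suppress. The function $\capa$ is increasing and subadditive, and $\capa(\{x\})=1/R(x,Z)$. By harmonicity,
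\begin{equation}\label{eq:step}
h_A(x')\le b\,h_A(x)\qquad\text{whenever }x\notin A\text{ and }x'\sim x.
\end{equation}

\item \textbf{Constants:} The positive constants $C,c$ may change from line to line. They depend only on $b,\ell$ in Sections \ref{sec:harnack}--\ref{sec:planar}, on $G$ in Section \ref{sec:transient}, and on $d$ in Section \ref{sec:separated}.
\end{itemize}

\subsection{Connectivity}

The hypothesis on cycles enters only through the following form of Tim\'ar's argument \cite{Tim}.

\begin{lemma}\label{lem:connect}
Let $G$ be admissible, and let $E_1,E_2\subset E$ be such that each short cycle is contained in $E_1$ or in $E_2$. If two vertices are joined by a path in $E_1$ and by a path in $E_2$, then they are joined by a path in $E_1\cap E_2$.
\end{lemma}

\begin{proof}
Take simple paths $P_i\subset E_i$ between the two vertices, which we may assume distinct. Modulo $2$ we have $P_1+P_2=Q_1+Q_2$, where $Q_i$ is a sum of short cycles contained in $E_i$. The finite edge set $P_1+Q_1=P_2+Q_2$ lies in $E_1\cap E_2$. The two given vertices are its only vertices of odd degree, so they belong to the same component of it.
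\end{proof}

\subsection{Harmonic functions}

\begin{lemma}\label{lem:log}
Let $\phi$ have finite support, and let $f:V\to(0,\infty)$ be harmonic wherever $\phi\ne0$. Then
\[
\sum_{e\subset\{\phi=1\}}(d\log f(e))^2\le\EE(\phi).
\]
\end{lemma}

\begin{proof}
Expanding the square gives
\[
\sum_{\{x,x'\}\in E}f(x)f(x')\Big(\frac{\phi(x)}{f(x)}-\frac{\phi(x')}{f(x')}\Big)^2=\EE(\phi)-\EE(f,\phi^2/f)=\EE(\phi).
\]
If $e\subset\{\phi=1\}$, the term of $e$ equals $4\sinh^2(\frac12d\log f(e))\ge(d\log f(e))^2$.
\end{proof}

\begin{lemma}\label{lem:average}
Let $G$ be recurrent, let $y\in A$, and put $f(x):=\PP_x(S_{\tau_A}=y)$.
\begin{enumerate}
\item $\sum_{w\in A}\Delta f(w)=0$.
\item $\HH^Z_A(y)$ is a convex combination of values of $f$ on $Z$.
\item If $y$ has a neighbor in a component $U$ of $G-A$, then $\inf_Uf>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum in (1) equals $\sum_{w\in A}\deg(w)\PP_w(S_{\tau_A^+}=y)-\deg(y)$, which vanishes by reversibility and recurrence. Since $h_A-1$ has finite support, it follows that $\sum f\Delta h_A=\sum(h_A-1)\Delta f=0$. In other words, $I_A(y)=\sum_{x\in Z}f(x)(-\Delta h_A(x))$. The weights are non-negative and add up to $\capa(A)$, which proves (2). For (3), note that $f>0$ on $U$. By recurrence, its infimum over $U$ equals its minimum over the finitely many vertices of $U$ adjacent to $A$.
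\end{proof}

On a one-ended graph, $\HH_A(y)>0$ if and only if $y$ has a neighbor in the infinite component of $G-A$. In the recurrent case this follows from Lemma \ref{lem:average}. In the transient case it holds because $\PP_x(\tau_A=\infty)$ is positive exactly on that component.

\section{A Harnack inequality on level sets}\label{sec:harnack}

In this section and the next, $G$ is admissible and $Z$ is cofinite and \emph{connected}. Such sets can be chosen to avoid any ball: take the infinite component of the complement of the ball.

Fix $z\notin Z$. For $B\supset Z$ with $z\notin B$, let
\[
v_B(x):=R(z,B)\,\PP_x(\tau_B<\tau_z)
\]
be the voltage of the unit current from $B$ to $z$. It satisfies $v_B(z)=0$ and $\Delta v_B(z)=1$. It is harmonic off $B\cup\{z\}$, and $\Delta v_B\le0$ on $B$. For $0\le s<t\le R(z,B)$, the function $t-[v_B]_s^t$ vanishes on $B$, so
\begin{equation}\label{eq:band}
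\EE([v_B]_s^t)\le\EE([v_B]_s^t,v_B)=t-s.
\end{equation}
Taking for $s$ and $t$ the values at the endpoints of an edge shows that $v_B$ is $1$-Lipschitz.

\subsection{Level sets of the voltage}

Write $a:=v_Z$. A \emph{level} is a number $t\in(1,R(z,Z))$ that is not one of the finitely many values of $a$. An edge \emph{crosses} $t$ if exactly one of its endpoints lies in the finite set $X_t:=\{a<t\}$. Let $L_t$ be the set of endpoints of these edges, and put $\chi_t:=(t-a)_+$.

Write $e\approx e'$ if the two edges are equal or lie on a common short cycle. Each edge is related to at most $K=K(b,\ell)$ edges. Let $F_t$ be the set of edges related to some edge that crosses $t$.

\begin{lemma}\label{lem:levels}
The level sets have the following properties.
\begin{enumerate}
\item For each level $t$, the graph formed by $F_t$ is connected.
\item For each level $t$, there is a probability measure $\nu_t$ on $L_t$ such that
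\begin{equation}\label{eq:mean}
\sum\nu_tf=f(z)+\sum\chi_t\Delta f\qquad\text{for all }f:V\to\mathbb R.
\end{equation}
\item For $w:E\to[0,\infty)$ and $1\le s<s'\le R(z,Z)$,
\[
\int_s^{s'}\sum_{e\in F_t}w(e)\,dt\le K\sqrt{s'-s}\,\|w\|_2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the maximum principle, each component of $X_t$ contains $z$, and each component of $V\setminus X_t$ meets $Z$. Hence both sets are connected. Let $E_1$ consist of $F_t$ and the edges inside $X_t$, and let $E_2$ consist of $F_t$ and the edges inside $V\setminus X_t$. Lemma \ref{lem:connect} shows that any two vertices of $L_t$ are joined in $E_1\cap E_2=F_t$. Every other vertex of $F_t$ is joined to $L_t$ along a short cycle contained in $F_t$.

(2) Put $\nu_t:=\Delta\chi_t+\one_{\{z\}}$. This function vanishes off $L_t$, and it is non-negative on $L_t$ by convexity of the positive part. Its sum is $1$ because $\chi_t$ has finite support. Summation by parts gives \eqref{eq:mean}.

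(3) The levels in $(s,s')$ crossed by $e$ have Lebesgue measure $d[a]_s^{s'}(e)$. The integral is therefore at most $\sum_{e\approx e'}d[a]_s^{s'}(e)\,w(e')$. Now use the Cauchy--Schwarz inequality and \eqref{eq:band}.
\end{proof}

\subsection{The Harnack inequality}

Put $T_0:=\max\{12K,\ell\}$.

\begin{proposition}\label{prop:harnack}
Let $T\ge T_0$. Let $D$ be a set of vertices within distance $T$ of $z$, and let $B\supset Z$ satisfy $z\notin B$ and $R(z,B)\ge7T$. Let $f_1,f_2:V\to[0,\infty)$ be harmonic off $D\cup B$. Then there is a level $t\in(3T,4T)$ such that $L_t\cap(D\cup B)=\emptyset$ and
\begin{equation}\label{eq:harnack}
\max_{L_t}f_i\le e^{6K/T}\min_{L_t}f_i,\qquad i=1,2.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $f_1,f_2>0$. Otherwise add $\varepsilon$ to both and let $\varepsilon\downarrow0$, noting that there are only finitely many sets $L_t$. Write $v:=v_B$, and observe that $R(z,Z)\ge R(z,B)\ge7T$. The function
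\[
\phi:=\frac1T\min\big\{[a]_T^{2T}-T,\ 7T-[v]_{6T}^{7T}\big\}
\]
vanishes on $D\cup B$ and equals $1$ on $\Omega:=\{a\ge2T,\ v\le6T\}$. By \eqref{eq:band}, $\EE(\phi)\le2/T$. Define
\[
w(e):=\frac1T\,d[v]_0^{7T}(e)+\one_{\{e\subset\Omega\}}\big(d\log f_1(e)+d\log f_2(e)\big).
\]
By \eqref{eq:band} and Lemma \ref{lem:log}, $\|w\|_2\le(\sqrt7+2\sqrt2)/\sqrt T<6/\sqrt T$. Lemma \ref{lem:levels}(3) then gives a level $t\in(3T,4T)$ with
\begin{equation}\label{eq:goodlevel}
\sum_{e\in F_t}w(e)\le\frac{6K}T\le\frac12.
\end{equation}

We claim that all vertices of $F_t$ lie in $\Omega$. Each of them is within distance $\ell$ of a vertex where $a>t$, so it has $a\ge t-\ell\ge2T$. Next, \eqref{eq:mean} gives $\sum\nu_tv\le t$, so $v\le4T$ at some vertex of $L_t$. As $F_t$ is connected, \eqref{eq:goodlevel} implies that $[v]_0^{7T}\le\frac92T$ at all its vertices. This proves the claim.

In particular, $L_t$ avoids $D\cup B$. Moreover, $w\ge d\log f_i$ on $F_t$, so \eqref{eq:harnack} follows from \eqref{eq:goodlevel} and the connectivity of $F_t$.
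\end{proof}

\subsection{Existence of harmonic measure}

\begin{proof}[Proof of the first two assertions of Theorem \ref{thm:product}]
If $G$ is transient, then $h_A(x)$ converges to $\PP_x(\tau_A=\infty)$ along any exhaustion, and the limit of $\capa(A)$ is positive.

Let $G$ be recurrent, put $f(x):=\PP_x(S_{\tau_A}=y)$, and take $z\in A$. For large $T$, choose $Z$ disjoint from $A$ with $R(z,Z)\ge7T$. Apply Proposition \ref{prop:harnack} with $D=A$, $B=Z$ and $f_1=f_2=f$. Since $A\subset X_t$, a walk started outside $X_t$ hits $L_t$ before $A$. Thus $f$ lies between $\min_{L_t}f$ and $\max_{L_t}f$ outside a finite set, and
\[
\limsup_{x\to\infty}f(x)\le e^{6K/T}\liminf_{x\to\infty}f(x).
\]
As $T$ is arbitrary, $f$ has a limit at infinity. By Lemma \ref{lem:average}(2), $\HH_A^Z(y)$ converges to this limit along every exhaustion.
\end{proof}

\section{The price of removing a cluster}\label{sec:price}

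Throughout this section, $y\in A$ and $\HH_A(y)>0$. Let $U$ be the component of $y$ in $G-(A\setminus\{y\})$, which is infinite.

\begin{definition}
A non-empty set $D\subset A\setminus\{y\}$ is \emph{$k$-bypassable} if its cardinality and its diameter in $G$ are at most $k$, and any two vertices of $U$ adjacent to $D$ are joined in $U$ by a path of length at most $k$.
\end{definition}

Note that the path is allowed to pass through $y$.

\begin{proposition}\label{prop:price}
If $D$ is $k$-bypassable, then for every $z\in D$,
\[
\frac{\HH_{A\setminus D}(y)}{\HH_A(y)}\le\frac{C^k}{\HH_{\{y,z\}}(y)}.
\]
\end{proposition}

\begin{proof}[Proof of \eqref{eq:product} assuming Proposition \ref{prop:price}]
Link two vertices of $A\setminus\{y\}$ when their distance is at most $\ell$, and call the resulting components clusters. Let $D$ be a cluster, and let $D^+$ be the set of vertices within distance $\ell$ of it. Then $D^+$ is connected, meets $A\setminus\{y\}$ only in $D$, and has at most $k:=b^{\ell+1}|D|$ vertices.

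Each short cycle either lies in $D^+$ or avoids $D$. Two vertices of $U$ adjacent to $D$ are joined both in $D^+$ and in $G-D$. By Lemma \ref{lem:connect} they are joined in $D^+\setminus D$, so $D$ is $k$-bypassable.

Remove the clusters one by one, and apply Proposition \ref{prop:price} each time. Since $\HH_{\{y\}}(y)=1$, we obtain
\[
\HH_A(y)\ge c^{|A|}\prod_D\HH_{\{y,z_D\}}(y),
\]
where $z_D$ is any vertex of the cluster $D$. The remaining factors in \eqref{eq:product} are at most $1$.
\end{proof}

\subsection{Three formulas for the current}

Fix a connected cofinite set $Z$ disjoint from $A$. Then $Z\subset U$ and $I_A(y)>0$. Let $z\in D\subset A\setminus\{y\}$, let $a$ be the voltage from Section \ref{sec:harnack} with pole $z$, and put
\[
A':=A\setminus D,\qquad B:=A'\cup Z,\qquad h:=h_A,\qquad g(x):=\PP_x(S_{\tau_{A\cup Z}}=y).
\]
Both $h$ and $g$ vanish outside $U$ and are harmonic off $D\cup B$.

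\begin{lemma}\label{lem:current}
With this notation, the following hold.
\begin{enumerate}
\item $I_{A'}(y)-I_A(y)=\sum_{w,w'\in D}\Delta g(w)\,\Gamma_B(w,w')\,\Delta h(w')$.
\item For non-empty $L\subset V\setminus(A\cup Z)$, let $\varphi_L(x):=\PP_x(\tau_L<\tau_{A\cup Z})$. Then
\[
I_A(y)\ge\EE(\varphi_L)\cdot\min_Lh\cdot\min_Lg.
\]
\item The ratio $q:=I_{\{y,z\}}(y)/I_{\{y\}}(y)\in(0,1]$ equals $a(y)/R(z,Z\cup\{y\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $f:=h_{A'}-h$ vanishes on $B$, is harmonic off $B\cup D$, and has $\Delta f=-\Delta h$ on $D$. Hence $f=\sum_{w'\in D}\Gamma_B(\cdot,w')\Delta h(w')$. It remains to note that
\[
I_{A'}(y)-I_A(y)=\Delta f(y)=\sum g\Delta f=\sum f\Delta g=\sum_{w\in D}f(w)\Delta g(w).
\]

(2) We have $h\ge(\min_Lh)\varphi_L$, so $I_A(y)\ge(\min_Lh)\Delta\varphi_L(y)$. Also, $\sum g\Delta\varphi_L=\sum\varphi_L\Delta g=0$. Therefore
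\[
\Delta\varphi_L(y)=\sum_{x\in L}g(x)(-\Delta\varphi_L(x))\ge\EE(\varphi_L)\min_Lg.
\]

(3) Contract $Z$ to a vertex. The network with terminals $y,z,Z$ is equivalent to a star with resistances $r_y,r_z,r_Z\ge0$. In the star, $a(y)=r_z$, which is positive because $Z\subset U$. Writing $\Sigma:=r_yr_z+r_yr_Z+r_zr_Z$, we have
\[
I_{\{y\}}(y)=\frac1{r_y+r_Z},\qquad I_{\{y,z\}}(y)=\frac{r_z}\Sigma,\qquad R(z,Z\cup\{y\})=\frac\Sigma{r_y+r_Z}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:price}}

Put $\Phi(f):=\sum_{w\in D}\Delta f(w)$. By Lemma \ref{lem:current}(1),
\begin{equation}\label{eq:gain}
I_{A'}(y)-I_A(y)\le(R(z,B)+k)\,\Phi(h)\Phi(g).
\end{equation}
Let $T:=\frac17\min\{a(y),R(z,B)\}$. Since $R(z,B)\le R(z,Z\cup\{y\})$, Lemma \ref{lem:current}(3) gives
\begin{equation}\label{eq:room}
R(z,B)\le7T/q.
\end{equation}
We prove separately for large and small $T$ that
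\begin{equation}\label{eq:ratio}
I_{A'}(y)\le C^kq^{-1}I_A(y).
\end{equation}

\textbf{When $T\ge\max\{T_0,k\}$:} Apply Proposition \ref{prop:harnack} to $h$ and $g$, and write $L:=L_t$. The set $X_t$ avoids $y$ and $Z$, so $\Delta h\ge0$ and $\Delta g\ge0$ on $X_t$. Both functions vanish at $z$, and $\chi_t\ge t-k\ge2T$ on $D$. Thus \eqref{eq:mean} gives
\[
2T\,\Phi(h)\le\max_Lh,\qquad 2T\,\Phi(g)\le\max_Lg.
\]
Applied to $\varphi_L$, the same identity gives $\EE(\chi_t,\varphi_L)=-1$. Since $\EE(\chi_t)\le t$ by \eqref{eq:band}, the Cauchy--Schwarz inequality yields $\EE(\varphi_L)\ge1/(4T)$. Now \eqref{eq:harnack}, the bound $e^{12K/T}\le3$ and Lemma \ref{lem:current}(2) imply
\[
\Phi(h)\Phi(g)\le\frac3{4T^2}\min_Lh\cdot\min_Lg\le\frac3T\,I_A(y).
\]
Together with \eqref{eq:gain}, \eqref{eq:room} and $k\le T$, this gives $I_{A'}(y)\le25q^{-1}I_A(y)$.

\textbf{When $T<\max\{T_0,k\}$:} We claim that for all vertices $x,x'$ adjacent to $D$,
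\begin{equation}\label{eq:local}
h(x)g(x')\le b^kI_A(y).
\end{equation}
Assume that the left side is positive. Then $x,x'\in U$, $x\ne y$ and $x'\notin Z$. Take a path in $U$ from $x$ to $x'$ of length at most $k$. If it visits $y$, let $x''$ be the vertex preceding the first visit. By \eqref{eq:step}, $h(x)\le b^kh(x'')\le b^kI_A(y)$, and \eqref{eq:local} follows as $g\le1$. If the path avoids $y$, then $h(x)\le b^kh(x')$. Since $x'$ is adjacent to $D$, we have $\EE(\varphi_{\{x'\}})\ge1$, so Lemma \ref{lem:current}(2) gives $h(x')g(x')\le I_A(y)$. This proves \eqref{eq:local}.

Summing, we get $\Phi(h)\Phi(g)\le(bk)^2b^kI_A(y)$. By \eqref{eq:room}, $R(z,B)+k\le8(T_0+k)/q$. Hence \eqref{eq:ratio} follows from \eqref{eq:gain}.

\textbf{Normalization:} For $w\in D$ we have $R(z,Z)\le k+R(w,Z)\le(1+bk)R(w,Z)$. By subadditivity and monotonicity,
\[
\frac{\capa(A)}{\capa(A')}\le1+k(1+bk)\frac{\capa(\{z\})}{\capa(\{y\})}\le Ck^2\,\frac{\capa(\{y,z\})}{\capa(\{y\})}=\frac{Ck^2q}{\HH^Z_{\{y,z\}}(y)}.
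\]
Multiplying this by \eqref{eq:ratio} gives $\HH^Z_{A'}(y)\,\HH^Z_{\{y,z\}}(y)\le C^k\HH^Z_A(y)$. Finally, let $V\setminus Z$ increase to $V$. \qed

\section{Vertex-removal stability and planarity}\label{sec:planar}

\subsection{Proof of Theorem \ref{thm:planar}}

Sets of two points give $\psi(G)\ge1/\MM_2(G)$. For the upper bound, let $|A|\ge2$ and $\HH_A(y)>0$. By Proposition \ref{prop:price}, it suffices to find $z\in A\setminus\{y\}$ such that $\{z\}$ is $b\ell$-bypassable. We adapt the construction of marginal vertices in \cite{CKPZ}, applying it to $A\setminus\{y\}$.

Call two vertices $*$-adjacent if they lie on a common face, and let $Q$ be a $*$-connected component of $A\setminus\{y\}$. Choose $z\in Q$ such that $Q\setminus\{z\}$ is $*$-connected or empty, for example a leaf of a spanning tree.

Let $x,x'\in U$ be distinct neighbors of $z$. A simple path between them in $U$ closes through $z$ to a cycle $\gamma$, which avoids $Q\setminus\{z\}$. Every face lies on one side of $\gamma$. Hence $Q\setminus\{z\}$ lies entirely on one side.

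The faces at $z$ on the other side form a fan between the edges $\{z,x\}$ and $\{z,x'\}$. Any vertex of $A\setminus\{y\}$ on one of these faces belongs to $Q$, and so must be $z$. Deleting $z$ from their boundaries leaves a path from $x$ to $x'$ of length at most $b\ell$ that avoids $A\setminus\{y\}$. \qed

\subsection{A two-dimensional lattice without stability}

The next example flattens the discrete Klein bottle of \cite{CKPZ} into two layers.

\begin{proposition}\label{prop:layers}
Let $G$ be obtained from the Cartesian product $\ZZ^2\times\{0,1\}$ by adding a vertex at the midpoint of each edge. Then $\psi(G)=\infty$.
\end{proposition}

\begin{proof}
Let $L$ be a large integer and $N:=4L+2$. In layer $1$, let $p_0,\dots,p_{N+1}$ be the lattice points of the broken line through $(-L-1,0)$, $(2L,0)$, $(2L,2)$ and $(L,2)$. Divide the lattice points into three classes: the tunnel $P:=\{p_1,\dots,p_N\}$, the chamber $Y:=([-L,L]^2\times\{0,1\})\setminus P$, and the rest $O$.

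Let $y$ be the midpoint between $(0,2)$ and $(1,2)$ in layer $1$. Let $A$ consist of $y$ and the midpoints of all edges between different classes, except $\{p_0,p_1\}$ and $\{p_N,p_{N+1}\}$. Then $\HH_A(y)>0$. Take $Z$ far away, and define $h$ and $g$ as in Section \ref{sec:price}.

Let $\Omega_1$ consist of $O\cap([-3L,3L]^2\times\{0,1\})$ and the midpoints of the edges it spans. Define $\Omega_2$ in the same way from $Y$, omitting $y$. Each has $O(L)$ boundary edges. Effective resistances within each are $O(\log L)$, because every vertex is within three steps of a subdivided square annulus or square in layer $0$. Apply Lemma \ref{lem:log} with $\phi=\one_{\Omega_1}$, $f=h+\varepsilon$ and with $\phi=\one_{\Omega_2}$, $f=g+\varepsilon$, and let $\varepsilon\downarrow0$. Since $g\ge1/5$ next to $y$, we obtain
\[
h\ge\delta\,h(p_0)\ \text{ on }\Omega_1,\qquad g\ge\delta\ \text{ on }\Omega_2,\qquad\text{where }\delta:=e^{-C\sqrt{L\log L}}.
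\]

For $1\le i\le N$, both $h$ and $g$ satisfy $8f(p_i)=f(p_{i-1})+f(p_{i+1})$. With $\lambda:=4+\sqrt{15}$, this says that $f(p_i)-\lambda^{-1}f(p_{i+1})$ is proportional to $\lambda^{-i}$, and likewise in the reverse direction. By the Markov property, $h$ decreases along the tunnel and $g$ increases. Consequently, for $1\le i\le N$,
\[
h(p_i)\ge c\lambda^{-i}h(p_0),\qquad g(p_i)\ge c\delta\lambda^{i-N},\qquad I_A(y)\le2h(p_N)\le C\lambda^{-N}h(p_0).
\]

A vertex $z\in A\setminus\{y\}$ joins $O$ to $Y$, or some $p_i$ with $i\le2L+1$ to $Y$, or $O$ to some $p_i$ with $i\ge2L+2$. In each case $\Delta h(z)\Delta g(z)\ge c\delta^2\lambda^{-2L}h(p_0)$. By Lemma \ref{lem:current}(1) and the monotonicity of capacity, removing $z$ multiplies $\HH_A(y)$ by at least $c\delta^2\lambda^{2L}$. This tends to infinity with $L$.
\end{proof}

\section{Transient graphs and transitive graphs}\label{sec:transient}

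\subsection{Proof of Theorem \ref{thm:transient}}

Write $\capa_\infty$ for the limit of $\capa$ as $V\setminus Z$ increases to $V$. Thus $\kappa=\inf_x\capa_\infty(\{x\})$.

\textbf{When $\kappa=0$:} There is a unit flow to infinity of finite energy, and its energy outside a large ball is small. Hence the capacities of balls tend to infinity. Each vertex contributes at most $b$ to a capacity, so we can find an $n$-point set $F$ with $\PP_w(\tau_F^+=\infty)>0$ for all $w\in F$.

Given $y\notin F$, follow a path from $y$ until it first meets $F$, say at $w$, and put $A:=(F\setminus\{w\})\cup\{y\}$. With positive probability the walk from $y$ never hits $F\setminus\{w\}$. Decomposing at its last visit to $y$ shows that $\HH_A(y)>0$. On the other hand,
\[
\HH_A(y)\le\frac{\capa_\infty(\{y\})}{\min_{w'\in F}\capa_\infty(\{w'\})},
\]
and this can be made arbitrarily small.

\textbf{When $\kappa>0$:} By Dirichlet's principle, every $f$ of finite support satisfies
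\begin{equation}\label{eq:dirichlet}
\EE(f)\ge\kappa\max f^2.
\end{equation}
Let $x_0\sim y$ lie in an infinite component of $G-A$. Fix any cofinite $Z$ disjoint from $A$, and put $h:=h_A$ and $U:=\{h>0\}$. Every edge leaving $U$ ends in $A$. Let $W$ be the set of vertices of $U$ adjacent to $A$, so that $x_0\in W$ and $N:=|W|\le b|A|$. List the values of $h$ on $W$, with multiplicity, as $s_1\le\dots\le s_N$, and put $s_{N+1}:=1$. Say $h(x_0)=s_j$. With $\Lambda:=16b^3/\kappa$, we claim that
\begin{equation}\label{eq:gap}
s_{k+1}\le\Lambda(s_1+\dots+s_k),\qquad j\le k\le N.
\end{equation}

Write $s:=s_k$ and $t:=s_{k+1}$. As $\kappa\le b$, we may assume that $t\ge4bs$. Let $\Delta_U$ and $\EE_U$ refer to the subgraph induced by $U$. For $x\in U\setminus Z$, the value $\Delta_Uh(x)$ is $h(x)$ times the number of neighbors of $x$ in $A$. The function $t-[h]_s^t$ vanishes on $Z$, so
\[
\EE_U([h]_s^t)\le\EE_U([h]_s^t,h)=\sum_U(t-[h]_s^t)\,\Delta_Uh\le bt(s_1+\dots+s_k).
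\]
The function $f:=(\min\{h-s,t-h\})_+$ vanishes on $W$, on $Z$ and outside $U$. Hence $\EE(f)=\EE_U(f)\le\EE_U([h]_s^t)$.

Follow a path in $U$ from $x_0$ to $Z$, and let $x$ be the vertex just before $h$ first exceeds $t/2$. By \eqref{eq:step}, $t/(2b)\le h(x)\le t/2$, so $f(x)\ge t/(4b)$. Now \eqref{eq:dirichlet} gives $\kappa t^2/(16b^2)\le bt(s_1+\dots+s_k)$, which is \eqref{eq:gap}.

Iterating \eqref{eq:gap}, we find
\[
1\le s_1+\dots+s_{N+1}\le(1+\Lambda)^{N+1-j}\,js_j\le(1+\Lambda)^Ns_j.
\]
Since $I_A(y)\ge s_j$ and $\capa(A)\le b|A|$, this proves \eqref{eq:transient} for $\HH_A^Z$, and hence for $\HH_A$. If $y$ has no neighbor in an infinite component of $G-A$, then $\HH_A(y)=0$. The bound on $\MM_n$ follows. \qed

\subsection{Proof of Theorem \ref{thm:transitive}}

We use the fact that an infinite recurrent transitive graph is quasi-isometric to $\ZZ$ or to $\ZZ^2$ \cite[Theorem 5.13]{Woe}. A transitive graph is two-ended exactly when it is quasi-isometric to $\ZZ$.

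\textbf{Lower bound in (1):} If $G$ is transient, then $\kappa>0$ by transitivity, and Theorem \ref{thm:transient} applies. Otherwise $G$ is quasi-isometric to $\ZZ^2$ and hence admissible. By Theorem \ref{thm:product}, it suffices to show that $\HH_{\{y,z\}}(y)=1/2$ for all $y\ne z$.

Let $P$ be the transition matrix and $f(x):=\PP_x(\tau_y<\tau_z)$. By Lemma \ref{lem:average}(1), $f-Pf=\alpha(\one_{\{y\}}-\one_{\{z\}})$ for some $\alpha$. Therefore
\[
f(x)-P^Nf(x)=\alpha\sum_{j<N}\big(P^j(x,y)-P^j(x,z)\big).
\]
The matrices $P^j$ are symmetric with constant diagonal. Adding the cases $x=y$ and $x=z$ gives $P^Nf(y)+P^Nf(z)=1$. By Theorem \ref{thm:product}, $f$ tends to $\HH_{\{y,z\}}(y)$ at infinity. Since the walk is null recurrent, both terms tend to this value as $N\to\infty$.

\textbf{Upper bound in (1):} The degree is at least $3$. Take a geodesic ray $x_0,x_1,\dots$ and put $k:=\lfloor n/b\rfloor-1$. Let $A$ consist of $x_0$ and of $n-1$ vertices off the ray, including all such vertices adjacent to $\{x_0,\dots,x_k\}$. The rest of the ray is free, so $\HH_A(x_0)>0$ by Theorem \ref{thm:transient} or Lemma \ref{lem:average}.

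For $Z$ far away and $1\le i\le k$, we have $3h_A(x_i)\le h_A(x_{i-1})+h_A(x_{i+1})$. By induction, $h_A(x_{i+1})\ge2h_A(x_i)$. Since $x_k$ is adjacent to $A$,
\[
I_A(x_0)=h_A(x_1)\le2^{1-k}h_A(x_k)\le2^{1-k}\capa(A).
\]

\textbf{Proof of (2):} The case $G=\ZZ$ is immediate. Any other two-ended transitive graph has no cut vertex. Indeed, otherwise every vertex is a cut vertex, so the tree of blocks and cut vertices has no leaves. With only two ends, this tree is a line, and then $G=\ZZ$.

By transitivity, the neighbors of any vertex are thus joined to one another by paths of bounded length that avoid it. Deleting vertices that are far enough apart therefore leaves $G$ connected. Let $A$ consist of $y$ and $n-1$ such vertices, including two vertices $z_-$ and $z_+$ far out on opposite sides of $y$. Lemma \ref{lem:average} gives $\HH_A(y)>0$.

A walk that comes from far away must pass within a bounded distance of $z_-$ or $z_+$ before it reaches $y$. By recurrence and transitivity, the probability that it then reaches $y$ before that vertex tends to $0$ as $z_-$ and $z_+$ recede. By Lemma \ref{lem:average}(2), so does $\HH_A(y)$. \qed

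\section{Separated sets in $\ZZ^d$ ($d\ge3$)}\label{sec:separated}

We prove Theorem \ref{thm:separated}. Throughout, $s:=n^{1/d}m^{1-d/2}$.

\subsection{The lower bound}

Let $A$ be an $n$-point set with pairwise distances at least $m$. We may assume that $y=0$. Put $h(x):=\PP_x(\tau_A=\infty)$. Since $m\ge3$, any two neighbors of a point of $A$ are joined outside $A$ by a path of length at most $4$. Thus $h>0$ off $A$, and its values at these neighbors are comparable.

Let $\tilde h:=h$ off $A$, and let $\tilde h(w):=\max_{x\sim w}h(x)$ for $w\in A$. Then $u:=-\log\tilde h$ has increments bounded by $C$. Moreover, $\Delta\tilde h\le C\tilde h\one_W$, where $W$ is the set of neighbors of $A$. Write $|\nabla f|^2(x):=\sum_{x'\sim x}(f(x')-f(x))^2$. Since $e^{-r}-1\ge-r+cr^2$ for bounded $r$, we obtain
\begin{equation}\label{eq:riccati}
-\Delta u+c|\nabla u|^2\le C\one_W.
\end{equation}

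Let $\Gamma$ be the Green's function of $-\Delta$ with pole $0$. By \cite[Theorem 4.3.1]{LL}, $\Gamma(x)\asymp(1+|x|)^{2-d}$ and $|\nabla\Gamma|(x)\le C(1+|x|)^{1-d}$. The function $u$ tends to $0$ at infinity and is subharmonic outside a finite set. Hence $u(0)=-\sum\Gamma\Delta u$, and the sum converges absolutely. Define
\[
\beta(r):=\min\{rm^{-d/2},\ n^{1/2}r^{1-d/2}\},\qquad\theta(x):=\frac1{\max\{1,\beta(|x|)\}},
\]
with $\beta(0):=0$. The function $\zeta:=(1-\theta)\Gamma$ has finite support. Using \eqref{eq:riccati} and then completing the square, we get
\begin{align}
u(0)&=-\sum\theta\Gamma\Delta u+\EE(\zeta,u)\notag\\
&\le C\sum_W\theta\Gamma-c\sum\theta\Gamma|\nabla u|^2+\sum|\nabla\zeta||\nabla u|
\ \le\ C\sum_W\theta\Gamma+C\sum\frac{|\nabla\zeta|^2}{\theta\Gamma}.\label{eq:twosums}
\end{align}

We bound the last two sums on dyadic shells $\{r\le|x|<2r\}$.

In the first sum, the boundedly many points of $W$ with $|x|\le2m$ contribute at most $C$. A shell with $r\ge m$ contains at most $C\min\{(r/m)^d,n\}=C\beta(r)^2r^{d-2}$ points of $W$. It therefore contributes at most $C\beta(r)$.

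For the second sum, note that $|\nabla\theta|(x)\le C/(1+|x|)$. Thus $|\nabla\zeta|\le Cr^{1-d}$ on the shell, and it vanishes there unless $\beta(r)\ge c$. The shell contributes at most $Cr^d\,r^{2-2d}\,r^{d-2}\beta(r)=C\beta(r)$.

The function $\beta$ attains its maximum $s$ at $r=mn^{1/d}$, and it decays geometrically over the dyadic scales on both sides. So \eqref{eq:twosums} gives $u(0)\le C+Cs$. Finally,
\[
\HH_A(0)\ge\frac{\tilde h(0)}{2dn}\ge\frac cn\,e^{-Cs}.
\]

\subsection{The upper bound}

Since $\MM_n^m\le1/n$, we may assume that $s$, and hence $n$, is large. Put $L:=m\lfloor n^{1/d}/4\rfloor$ and $A_0:=m\ZZ^d\cap[-L,L]^d$. Then $|A_0|\le n/2$.

For $d\ge3$, all expected hitting times on the torus $(\ZZ/m\ZZ)^d$ are at most $Cm^d$ \cite[Chapter 10]{LePe}. By Markov's inequality, the walk from any point visits $m\ZZ^d$ within $4Cm^d$ steps with probability at least $3/4$. By the maximal inequality, it stays within distance $C'm^{d/2}$ of its starting point during this time with probability at least $3/4$. So it travels farther than $C'm^{d/2}$ without visiting $m\ZZ^d$ with probability at most $1/2$.

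To escape from $0$, the walk must do this at least $cL/m^{d/2}\ge cs$ times in succession. Hence $\PP_0(\tau^+_{A_0}=\infty)\le e^{-cs}$.

Complete $A_0$ to an $n$-point set $A$ by adding points very far from $A_0$ and from one another. Each added point then has escape probability at least $c$, so $\capa_\infty(A)\ge cn$. Therefore $\HH_A(0)\le Cn^{-1}e^{-cs}$. \qed

\end{document}
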